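\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A proof of the pseudo-Riemannian Gallot-Tanno theorem\\ by integration along one curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Introduction.}
Throughout, $(M,g)$ is a connected pseudo-Riemannian manifold with Levi-Civita connection $\nabla$. The \emph{Gallot-Tanno equation} for a function $\lambda:M\to\mathbb{R}$ is
\begin{equation}\label{tanno}
\nabla_k\nabla_j\nabla_i\lambda+2g_{ij}\nabla_k\lambda+g_{jk}\nabla_i\lambda+g_{ik}\nabla_j\lambda=0 .
\end{equation}

On the unit sphere, it is solved by the restrictions of quadratic forms. Answering a question of Obata \cite{Obata}, Gallot \cite{G} and Tanno \cite{Tanno} proved that a complete Riemannian manifold with a nonconstant solution has constant curvature $1$. In other signatures, the interest in \eqref{tanno} comes from geodesically equivalent metrics \cite{KM} and from the holonomy of cones \cite{ACGL}.

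Matveev \cite[Theorems 1, 2]{Ma} showed that a closed manifold carries only constant solutions if $g$ is indefinite with complete light-like geodesics, or if $g$ is negative definite (the latter case goes back to Hiramatu \cite{H}). Matveev and Mounoud \cite{MM} then removed the completeness assumption. The purpose of this note is to obtain all these cases at once, from a two-line calculation.

\begin{Th}[\cite{Ma,MM}]\label{main}
Suppose that $M$ is closed and connected and that $g$ is not positive definite. If $\lambda$ satisfies \eqref{tanno}, then $\lambda$ is constant.
\end{Th}

The proof writes $2(\max\lambda-\min\lambda)$ as a value of the Hessian at a maximum minus a value of the Hessian at a minimum. It needs only the solvability of linear ordinary differential equations and the second derivative test.

Neither the closedness nor the condition on the signature can be omitted: take $\lambda=\cosh 2t$ on $(\mathbb{R},-dt^2)$, or $\lambda=\cos 2t$ on the unit circle. Closedness can, however, be weakened to the existence of a local minimum and a local maximum, see Theorem \ref{local} below.

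Comparing the minimum with the maximum also gives a direct proof of the results of \cite{Ma,MM} on the \emph{cone}
$$\hat M=\mathbb{R}_{>0}\times M,\qquad \hat g=dr^2+r^2g .$$
The cone is called \emph{decomposable} if its holonomy group preserves a nonzero proper nondegenerate subspace of a tangent space.

\begin{Th}[\cite{Ma,MM}]\label{cone}
For $(M,g)$ as in Theorem \ref{main}, the only parallel symmetric $(0,2)$-tensors on the cone are the constant multiples of $\hat g$. In particular, the cone is not decomposable.
\end{Th}

Let us compare with the earlier proofs. Those of \cite{Ma} are short, but there is one for each case, and each has its own global input. The indefinite case uses that $\lambda$ is a polynomial along light-like geodesics, that these geodesics are complete, and that chains of them join any two points. The negative definite case uses the sign of the spectrum of the Laplacian. The proof in \cite{MM}, which does not assume completeness, turns $\lambda$ into a parallel tensor on the cone, splits the cone by the generalized eigenspaces of this tensor, passes to the solutions given by the projections, and shows that each projection is semidefinite \cite[Propositions 3.1, 3.4, 4.1]{MM}. Our proof of Theorem \ref{main} has no cases and uses no geodesics, Laplacian, cone or eigenspaces.

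Two ideas are borrowed. Using the sign of the Hessian at both extrema is due to Matveev and Mounoud \cite[Sections 2, 4]{MM}, which is the closest earlier work. The system \eqref{ode} below comes from Gallot's cone construction, as explained in Remark \ref{origin}. What we add is that transporting a single vector of negative square from the minimum to the maximum already proves the theorem.\\[.1cm]

{\bf Proof of Theorem \ref{main}.}
Let $H=\nabla d\lambda$ be the Hessian of $\lambda$. Contracted with $V^iV^jX^k$, the equation \eqref{tanno} reads
\begin{equation}\label{contracted}
(\nabla_XH)(V,V)=-2g(V,V)\,d\lambda(X)-2g(X,V)\,d\lambda(V).
\end{equation}
Take any smooth curve $\gamma:[0,1]\to M$ from a point $p$ where $\lambda$ is minimal to a point $q$ where $\lambda$ is maximal. A prime will denote the (covariant) derivative along $\gamma$. Since $g$ is not positive definite, there is $v\in T_pM$ with $g(v,v)=-1$. Define a function $u$ and a vector field $V$ along $\gamma$ by
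\begin{equation}\label{ode}
u'=g(\gamma',V),\qquad V'=-u\,\gamma',
\end{equation}
with $u(0)=0$ and $V(0)=v$. The system is linear, so its solution exists on all of $[0,1]$. The function $N:=u^2+g(V,V)$ has derivative $2uu'-2u\,g(\gamma',V)=0$, so $N\equiv-1$.

By \eqref{contracted}, \eqref{ode} and the product rule,
\begin{align*}
\bigl(H(V,V)\bigr)'&=-2g(V,V)\,\lambda'-2u'\,d\lambda(V)-2u\,H(\gamma',V),\\
\bigl(2u\,d\lambda(V)\bigr)'&=-2u^2\,\lambda'+2u'\,d\lambda(V)+2u\,H(\gamma',V).
\end{align*}
The sum of these two lines is
\begin{equation}\label{key}
\bigl(H(V,V)+2u\,d\lambda(V)\bigr)'=-2N\lambda' .
\end{equation}
Integrate over $[0,1]$. Since $N=-1$ and $d\lambda$ vanishes at $p$ and $q$, we get
$$
2(\max\lambda-\min\lambda)=H_q\bigl(V(1),V(1)\bigr)-H_p(v,v).
$$
The Hessian is negative semidefinite at $q$ and positive semidefinite at $p$, so the right-hand side is at most $0$. Hence $\lambda$ is constant. \qed

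\begin{Rem}\label{origin}
The system \eqref{ode} says that $W=u\,\partial_r+V$ is parallel along the curve $(1,\gamma)$ in the cone, and $N=\hat g(W,W)$. The identity \eqref{key} is the restriction to $W$ of Gallot's observation that the Hessian of $r^2\lambda$ is parallel, see \cite{G} and \cite[Proposition 3.1]{MM}. This interpretation was not used in the proof.
\end{Rem}

{\bf Proof of Theorem \ref{cone}.}
We apply the semidefiniteness argument of \cite[Proposition 4.1]{MM} to two shifts of the given tensor, rather than to projections.

The Levi-Civita connection of the cone satisfies $\hat\nabla_{\partial_r}\partial_r=0$ and $\hat\nabla_X\partial_r=\frac1rX$ for $X$ tangent to $M$. Thus the field $\xi=r\partial_r$ satisfies $\hat\nabla_Z\xi=Z$ for all $Z$. Consequently, for a parallel symmetric tensor $b$, the function $b(\xi,\xi)$ has differential $2b(\xi,\cdot)$ and Hessian $2b$.

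Let $\hat a$ be parallel and symmetric. The function $\mu=\hat a(\partial_r,\partial_r)$ is independent of $r$, so it attains a minimum $\mu_-$ and a maximum $\mu_+$. Put
$$b_-=\hat a-\mu_-\,\hat g,\qquad b_+=\mu_+\,\hat g-\hat a .$$
Each of the functions $b_-(\xi,\xi)=r^2(\mu-\mu_-)$ and $b_+(\xi,\xi)=r^2(\mu_+-\mu)$ is nonnegative and has a zero. At that zero, its Hessian $2b_\pm$ is positive semidefinite. Being parallel, $b_-$ and $b_+$ are positive semidefinite everywhere, and so is their sum $(\mu_+-\mu_-)\hat g$. As $\hat g$ takes negative values, $\mu_+=\mu_-$. Then $b_-=-b_+$ is both positive and negative semidefinite, so $\hat a=\mu_-\hat g$.

Finally, on a decomposable cone the orthogonal projection onto the invariant subspace would extend to a parallel field $P$. The tensor $\hat g(P\,\cdot,\cdot)$ would be parallel, symmetric, nonzero and degenerate, which we have just excluded. \qed\\[.1cm]

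{\bf A generalization.}
In Theorem \ref{main}, closedness served only to provide the points $p$ and $q$; the same is true in \cite{MM}, see Remark 4.2 there. The identity \eqref{key} shows that even local extrema suffice.

\begin{Th}\label{local}
Suppose that $M$ is connected and that $g$ is not positive definite. If a solution $\lambda$ of \eqref{tanno} has a local minimum and a local maximum, then it is constant.
\end{Th}

{\bf Proof.}
The constancy of $N$ and the identity \eqref{key} hold for every curve and every solution of \eqref{ode}. For a curve from a local minimum $p$ to a local maximum $q$, they give
$$
2N\bigl(\lambda(q)-\lambda(p)\bigr)=H_p\bigl(V(0),V(0)\bigr)-H_q\bigl(V(1),V(1)\bigr)\ \ge\ H_p\bigl(V(0),V(0)\bigr)\ \ge\ 0 .
$$
Both $N=-1$ and $N=1$ occur, the latter for $u(0)=1$, $V(0)=0$. Hence $\lambda(q)=\lambda(p)$. Since $V(0)$ is arbitrary, the same inequalities now force $H_p=0$.

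Join any point $x$ to $p$ by a curve, and solve \eqref{ode} with $u=1$ and $V=0$ at $x$. Then $N=1$, and $H(V,V)+2u\,d\lambda(V)$ vanishes at both ends of the curve. By \eqref{key}, $\lambda(x)=\lambda(p)$. \qed

\end{document}
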